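# T-duality in differential K-theory by Fourier inversion up to a nilpotent error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahle and Valentino proved that the T-duality transform is an isomorphism between the geometrically invariant subgroups of the twisted differential K-theory of dual torus bundles. We give a short proof from the same axioms. Up to sign, the transform followed by the reverse transform differs from the identity by a nilpotent operator on these subgroups, so a finite geometric series inverts it. No earlier T-duality theorem is used.

## 1. Previous results and what is new

The theorem in question is [KV, Theorem 2.4]; numbering refers to the arXiv versions. It is reviewed in [BS2, §7.4], and Waldorf [W] recasts its hypotheses in terms of bundle gerbes. The only proof I know of is the original one, which applies the five lemma to three ingredients.

1. **An exact sequence for the invariant subgroup.** This comes from five lemmas on averaging and on the torus action on twisted cohomology [KV, 2.7–2.12].
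2. **T-duality for invariant forms.** The bijectivity of Hori's transform [H] is quoted from [BEM, BHM]. It is then transferred to forms modulo exact forms and to the Chern character lattices [KV, 2.15–2.17].
3. **Topological T-duality.** This is quoted from Bunke, Rumpf and Schick [BRS, Theorem 6.3], whose proof reduces to one fibre and there to an iterated circle transform. To apply it, one must identify the morphism of twists on each fibre with the Poincaré line bundle [KV, §2.5].

What is new here is the proof, together with the formula for the inverse that it gives. We study a single operator $N$, the error in the Fourier inversion formula. An exterior algebra calculation shows that $N$ kills invariant forms. We show that this one identity forces $N$ to be nilpotent, first on twisted cohomology and K-theory, then on invariant differential K-theory.

The proof needs no averaging, no exact sequence for the invariant subgroup, no comparison of lattices, no Poincaré bundle and no five lemma. The transform is never evaluated on a K-theory class. The two duality theorems quoted in [KV] come out as by-products for the bundles at hand.

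Several ideas are borrowed. Composing with the reverse transform goes back to Mukai [M]; for topological T-duality of circle bundles see [BEM, BSS, DS]. Step 1 below is the classical inversion formula for the Fourier transform in odd variables. The use of Mayer–Vietoris in T-duality is due to Bunke and Schick [BS1], and Step 3 is a variant of the usual cup-length argument.

## 2. Setting and statement

### 2.1. Twisted differential K-theory

All groups are $\mathbb Z/2$-graded, and we suppress the degree.

As in [KV], a twist $\tau$ on a manifold $M$ has a class in $H^3(M;\mathbb Z)$, represented over $\mathbb R$ by a closed curvature form $R(\tau)$. A morphism $u:\tau\to\tau'$ is invertible. It has a curvature 2-form, not required to vanish, with
$$dR(u)=R(\tau)-R(\tau'),\qquad R(u^{-1})=-R(u).$$
A twist whose class is zero is isomorphic in this sense to the trivial twist.

Put $d_\tau=d+R(\tau)\wedge$, and let $H^\tau(M)$ be the cohomology of $(\Omega(M),d_\tau)$. Let $K^\tau(M)$ be twisted K-theory, with no support condition.

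Kahle and Valentino treat twisted differential K-theory $\check K^\tau(M)$ axiomatically. Their theorem is a statement about any theory satisfying the axioms, and so is ours; see the introduction of [W] on the question of models. We need only the following two properties.

**(D1)** There are homomorphisms
$$i:\Omega(M)\to\check K^\tau(M),\qquad \delta:\check K^\tau(M)\to K^\tau(M),\qquad R:\check K^\tau(M)\to\ker d_\tau .$$
The map $\delta$ is onto, and
$$\ker\delta=\operatorname{im}i,\qquad i\circ d_\tau=0,\qquad R\circ i=d_\tau,\qquad \operatorname{ch}(\delta x)=[Rx].$$
Here $\operatorname{ch}:K^\tau(M)\to H^\tau(M)$ is the Chern character, which is the ordinary one for the trivial twist.

**(D2)** Three kinds of operation act on $\check K$, $K$ and $\Omega$, and commute with $i$, $\delta$ and $R$: pull-back, a morphism $u$ of twists, and push-forward along a principal torus bundle with connection. On $K$ they are the usual operations. On forms they are pull-back, multiplication by $e^{R(u)}$, and integration over the fibre.

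Both properties are assumed in [KV]. See Appendix A.3 there, together with the proof of Lemma 2.10 for $R\circ i=d_\tau$, and Figure 1 and Remark 2.5 for compatibility with $\delta$ and $R$.

In general the push-forward of forms contains a Todd form, but here that form is $1$. Indeed, the fundamental vector fields frame the vertical tangent bundle and thereby K-orient it. They have constant inner products, and they commute with each other and with horizontal lifts. By the Koszul formula they are parallel for the vertical Levi-Civita connection.

We normalise fibre integration by $\int f^*\beta\wedge\omega=\beta\wedge\int\omega$. Then all three operations commute with the twisted differentials, so they act on twisted cohomology. The opposite convention changes only signs.

We also use the elementary properties of the twisted cohomology theories $K^\tau$ and $H^\tau$; see [BS1, §3.1], [FHT, §3], [CW] and [MW, §1].

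**(C)** Each of the two theories sends homotopy equivalences to isomorphisms and disjoint unions to products. Each has Mayer–Vietoris sequences for open covers. The three operations commute with base change and with the Mayer–Vietoris maps.

### 2.2. Dual pairs

Let $T=V/\Lambda$ and $\hat T=V^*/\Lambda^*$ be dual tori of dimension $n$, with fixed orientations. Let $P$ and $\hat P$ be principal $T$- and $\hat T$-bundles with connection over a smooth manifold $X$. Write $A_1,\dots,A_n$ and $\hat A_1,\dots,\hat A_n$ for the components of the connection forms in dual bases of $\Lambda$ and $\Lambda^*$. We have projections
$$P\xleftarrow{\ p\ }P\times_X\hat P\xrightarrow{\ \hat p\ }\hat P ,$$
and we omit evident pull-backs.

The bundles define degree-two differential cocycles $\mathcal P$ and $\hat{\mathcal P}$ on $X$. A *differential T-duality pair* consists of these bundles and a differential cochain $\sigma$ with $\check d\sigma=\mathcal P\cdot\hat{\mathcal P}$.

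The tautological sections give cochains $a$ on $P$ and $\hat a$ on $\hat P$ with $\check da=\mathcal P$ and $\check d\hat a=\hat{\mathcal P}$. Their curvatures are the connection forms. Put
$$\tau=\sigma-a\cdot\hat{\mathcal P},\qquad \hat\tau=\sigma-\mathcal P\cdot\hat a,\qquad u=a\cdot\hat a .$$
By the Leibniz rule, $\tau$ and $\hat\tau$ are cocycles, hence twists on $P$ and $\hat P$, and $\check du=\tau-\hat\tau$. Since curvature is multiplicative,
$$u:p^*\tau\to\hat p^*\hat\tau,\qquad R(u)=B:=\sum_{j=1}^n A_j\wedge\hat A_j. \tag{1}$$

We use nothing about the pair except (1). This condition is symmetric in $P$ and $\hat P$, because $R(u^{-1})=-B=\sum_j\hat A_j\wedge A_j$.

The *geometrically invariant subgroup* is
$$\check K^\tau(P)^T=\{x\in\check K^\tau(P): Rx\text{ is $T$-invariant}\},$$
and similarly for $\hat P$. Define the transform, the reverse transform and the error by
$$\Phi=\hat p_*\circ u\circ p^*,\qquad \hat\Phi=p_*\circ u^{-1}\circ\hat p^*,\qquad N=1-\varepsilon\,\hat\Phi\Phi,$$
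where
$$\varepsilon=\int_{\hat T}\int_T\prod_{j=1}^n (A_j\wedge\hat A_j)=\pm1 .$$
We use the same letters for these operators on $\check K$, on $K$, on forms and on twisted cohomology. By (D2) they commute with $i$, $\delta$ and $R$. Since $\delta$ is onto, they also commute with $\operatorname{ch}$.

**Theorem.** *For every differential T-duality pair, and indeed for any twists $\tau,\hat\tau$ and morphism $u$ satisfying (1), the transform*
$$\Phi:\check K^{\tau+\bullet}(P)^T\longrightarrow\check K^{\hat\tau+\bullet-n}(\hat P)^{\hat T}$$
*is an isomorphism. With $m=2^{\dim X}$, its inverse is*
$$\Phi^{-1}=\varepsilon\,(1+N+\dots+N^{2m-1})\,\hat\Phi .$$

The first assertion contains [KV, Theorem 2.4]. The proof does not use compactness of $X$. It applies (D1) and (D2) only to $P$, $\hat P$, $P\times_X\hat P$ and their fibres. So for compact $X$ these axioms are needed only on compact manifolds.

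## 3. Proof

### Step 1. Forms

*The transform $\Phi\omega$ of any form $\omega$ on $P$ is $\hat T$-invariant. If $\omega$ is $T$-invariant, then $N\omega=0$.*

The form $e^B\wedge p^*\omega$ is $\hat T$-invariant and $\hat p$ is $\hat T$-equivariant. This gives the first claim.

Every form on $P$ is uniquely a sum $\sum_I\beta_I\wedge A_I$, where the $\beta_I$ are horizontal and the $A_I$ are the ordered monomials in the $A_j$. If $\omega$ is invariant, so are the $\beta_I$, and they come from $X$. Thus $\omega=f(A)$ is a polynomial in the odd variables $A_j$ with coefficients in $\Omega(X)$.

Work on $P\times_X\hat P\times_XP$. Write $A_j$ for the connection forms of the first factor and $A'_j$ for those of the last. Integrating over the fibres of the first two factors gives
$$\hat\Phi\Phi\,\omega=\int_{\hat T}\int_T f(A)\prod_j\bigl(1+(A_j-A_j')\hat A_j\bigr)=\int_{\hat T}\int_T f(A)\prod_j\bigl((A_j-A_j')\hat A_j\bigr),$$
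since only terms containing every $\hat A_j$ contribute.

The last product is annihilated by each $A_j-A'_j$, so we may replace $f(A)$ by $f(A')$. Only terms containing every $A_j$ contribute, and therefore
$$\hat\Phi\Phi\,\omega=f(A')\int_{\hat T}\int_T\prod_j(A_j\hat A_j)=\varepsilon\,\omega .$$

### Step 2. One fibre

*If $X$ is a point, then $N=0$ on $H^\tau(P)$ and on $K^\tau(P)$.*

Here $P\cong T$. Restricting $p^*R(\tau)-\hat p^*R(\hat\tau)=dB$ to $P\times\{\mathrm{pt}\}$ gives $R(\tau)=0$. So $H^\tau(P)$ is the ordinary de Rham cohomology of a torus, in which every class has an invariant representative. By Step 1, $N=0$ on $H^\tau(P)$.

Since $R(\tau)=0$ and $H^3(T;\mathbb Z)$ is torsion-free, $\tau$ is isomorphic to the trivial twist. By (D1) and (D2), such an isomorphism identifies $\operatorname{ch}:K^\tau(P)\to H^\tau(P)$ with the ordinary Chern character of $T$. The latter is injective, because $K^*(T)$ is torsion-free. Now $\operatorname{ch}\circ N=N\circ\operatorname{ch}=0$, so $N=0$ on $K^\tau(P)$.

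### Step 3. Any base

*We have $N^m=0$ on $H^\tau(P)$ and on $K^\tau(P)$.*

Fix one of the two theories. For open $U\subset X$, let $E(U)$ be its value on $P|_U$. By (C), $N$ acts on these groups and commutes with restrictions and Mayer–Vietoris boundary maps.

Call $U$ *simple* if all its components are contractible. In that case (C) identifies $E(U)$, by restriction, with the product of the groups of one fibre over each component. So $N=0$ on $E(U)$ by Step 2.

Suppose $W=U_0\cup\dots\cup U_r$, where every intersection of one or more of the open sets $U_k$ is simple. We claim that $N^{2^r}=0$ on $E(W)$. The case $r=0$ was just proved.

For $r>0$, put $W'=U_0\cup\dots\cup U_{r-1}$ and $s=2^{r-1}$. Consider the exact sequence
$$E(W'\cap U_r)\xrightarrow{\ \partial\ }E(W)\longrightarrow E(W')\oplus E(U_r).$$
The set $W'\cap U_r$ is the union of the $U_k\cap U_r$ with $k<r$. So, by induction, $N^s$ kills both outer groups. For $x\in E(W)$ we can therefore write $N^sx=\partial y$, and then $N^{2s}x=\partial N^sy=0$. This proves the claim.

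Finally, $X$ has such a cover with $r=\dim X$. Triangulate $X$, and let $U_k$ be the union of the open stars, in the barycentric subdivision, of the barycentres of the $k$-simplices. Each intersection of these sets is a disjoint union of open stars of simplices of the subdivision. Open stars are contractible, so the intersections are simple.

### Step 4. Differential K-theory

The operators $\Phi$ and $\hat\Phi$ commute with $R$. By Step 1 and symmetry, they take values in the geometrically invariant subgroups.

Let $x\in\check K^\tau(P)^T$. By Step 3 for K-theory, $\delta N^mx=N^m\delta x=0$. Hence $N^mx=i(\alpha)$ for some form $\alpha$. Since $Rx$ is invariant, Step 1 gives
$$d_\tau\alpha=R(N^mx)=N^m(Rx)=0 .$$
By Step 3 for twisted cohomology, $N^m\alpha$ is $d_\tau$-exact. Therefore
$$N^{2m}x=i(N^m\alpha)=0 .$$

So $\varepsilon\hat\Phi\Phi=1-N$ is an automorphism of $\check K^\tau(P)^T$, with inverse $1+N+\dots+N^{2m-1}$. By symmetry, $\Phi\hat\Phi$ is an automorphism of $\check K^{\hat\tau}(\hat P)^{\hat T}$. The first fact makes $\Phi$ injective on the invariant subgroup, with the stated left inverse. The second makes it surjective. ∎

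## 4. By-products

**Corollary.** *Assume (1).*

1. *The transform $\Phi$ gives isomorphisms*
$$\Omega(P)^T\cong\Omega(\hat P)^{\hat T},\qquad H^\tau(P)\cong H^{\hat\tau}(\hat P),\qquad K^\tau(P)\cong K^{\hat\tau}(\hat P).$$
2. *On the whole group $\check K^\tau(P)$, the image of $\Phi$ is exactly $\check K^{\hat\tau}(\hat P)^{\hat T}$, and*
$$\check K^\tau(P)=\check K^\tau(P)^T\oplus\ker\Phi .$$

*Proof.* On the groups in the first assertion, $N$ is nilpotent by Steps 1 and 3. So $\hat\Phi\Phi$ is invertible, and by symmetry so is $\Phi\hat\Phi$.

For the second assertion, $\Phi$ maps all of $\check K^\tau(P)$ into $\check K^{\hat\tau}(\hat P)^{\hat T}$ by Step 1. By the theorem, its restriction to $\check K^\tau(P)^T$ is a bijection onto that group. ∎

In particular, $\Phi$ is not injective on any subgroup strictly containing the geometrically invariant one.

## References

- **[BEM]** P. Bouwknegt, J. Evslin, V. Mathai, *T-duality: topology change from H-flux*, Comm. Math. Phys. 249 (2004), 383–415. arXiv:hep-th/0306062.
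- **[BHM]** P. Bouwknegt, K. Hannabuss, V. Mathai, *T-duality for principal torus bundles*, JHEP 03 (2004), 018.
- **[BRS]** U. Bunke, P. Rumpf, T. Schick, *The topology of T-duality for $T^n$-bundles*, Rev. Math. Phys. 18 (2006). arXiv:math/0501487.
- **[BS1]** U. Bunke, T. Schick, *On the topology of T-duality*, Rev. Math. Phys. 17 (2005). arXiv:math/0405132.
- **[BS2]** U. Bunke, T. Schick, *Differential K-theory. A survey*. arXiv:1011.6663.
- **[BSS]** U. Bunke, T. Schick, M. Spitzweck, *Periodic twisted cohomology and T-duality*. arXiv:0805.1459.
- **[CW]** A. L. Carey, B.-L. Wang, *Thom isomorphism and push-forward map in twisted K-theory*, J. K-Theory 1 (2008).
- **[DS]** T. Dove, T. Schick, *Equivariant topological T-duality*. arXiv:2310.06064.
- **[FHT]** D. S. Freed, M. J. Hopkins, C. Teleman, *Loop groups and twisted K-theory I*, J. Topol. 4 (2011).
- **[H]** K. Hori, *D-branes, T-duality, and index theory*, Adv. Theor. Math. Phys. 3 (1999).
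- **[KV]** A. Kahle, A. Valentino, *T-duality and differential K-theory*, Commun. Contemp. Math. 16 (2014). arXiv:0912.2516.
- **[M]** S. Mukai, *Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves*, Nagoya Math. J. 81 (1981).
- **[MW]** V. Mathai, S. Wu, *Analytic torsion for twisted de Rham complexes*. arXiv:0810.4204.
- **[W]** K. Waldorf, *Geometric T-duality: Buscher rules in general topology*. arXiv:2207.11799.
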